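\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\Ex{\mathsf{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\R{\mathbb R}
\newcommand\OQ{(0,\infty)^2}
\newcommand\uno{\mathbf{1}}
\newcommand\case[1]{\bigskip\goodbreak\textbf{#1}\nopagebreak\smallskip\nopagebreak}

\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\theoremstyle{mydef}
\newtheorem{ass}[equation]{Standing Assumption.}
\newtheorem{dfn}[equation]{Definition.}

\begin{document}
\title[2-dimensional queueing processes and Wald's identities]
{Recurrence of 2-dimensional queueing processes\\ via Wald's identities}
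\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(n)$ be a planar random walk with steps $X(n)$, and let
$W(n)=\max\{0,W(n-1)-X(n)\}$, coordinate-wise, be its Lindley process.
Peign\'e and Woess decided when $W(n)$ is transient, null recurrent or positive
recurrent by way of tail asymptotics for the exit time of the walk from the
quadrant. We give a short proof of their theorem that uses no tail asymptotics.
It rests on Wald's identities and, in one borderline case, on the function
$\log\log|y|$. Second moments suffice except in that case, where we use a moment
of order $2+\delta$. We also give a short proof of their $n^{-1/2}$ asymptotics
for the exit time when one coordinate is centered and the other has positive
drift.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Successive waiting times at a single server obey a recursion that goes back to
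{\sc Lindley}~\cite{Li}; see {\sc Feller}~\cite[VI.9]{Fe} or
{\sc Asmussen}~\cite{As}. For two servers, each with its own queue, it reads
$$
W^x(0)=x\in\R_+^2\,,\qquad W^x(n)=\max\{0,\,W^x(n-1)-X(n)\}.
$$
Here the $X(n)$ are i.i.d.\ copies of a random vector $X=(X_1,X_2)$, whose
coordinates may be dependent. Maxima and inequalities between vectors are
understood coordinate-wise, and $|\cdot|$ is the Euclidean norm. We put
$S(n)=X(1)+\dots+X(n)$ and $S(0)=0$.

The process is \emph{transient} if $|W^x(n)|\to\infty$ almost surely for every
$x$. It is \emph{recurrent} if there is a non-empty closed set $\mathsf L$ such
that, from every starting point, each open set meeting $\mathsf L$ is almost
surely visited infinitely often. Recurrence is \emph{positive} or \emph{null}
according to whether the invariant measure, which will be unique up to a factor,
is finite or infinite.

After earlier work of {\sc Cygan and Kloas}~\cite{CK}, these possibilities were
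classified by {\sc Peign\'e and Woess}~\cite{PW}. Our purpose is to give a short
proof of their theorem. Like them, we make the following hypothesis.

\begin{ass}\label{ass}
$\;\Prob[X\in\OQ]>0$. We fix $c>0$ such that $p=\Prob[X\ge(c,c)]>0$.
\end{ass}

In particular, a centered coordinate is never degenerate.

\begin{thm}\label{thm:main}
\emph{(a)} If $\Ex(X_i^+)<\Ex(X_i^-)\le\infty$ for some $i$, the process is
transient.
\\[4pt]
\emph{(b)} If $\Ex(X_i^-)<\Ex(X_i^+)<\infty$ for both $i$, it is positive
recurrent.
\\[4pt]
\emph{(c)} Let $\Ex(|X|^2)<\infty$ and $\Ex(X)=0$, and let $\rho$ be the
correlation coefficient of $X_1$ and $X_2$. The process is transient if $\rho<0$
and null recurrent if $\rho>0$. It is also null recurrent if $\rho=0$ and
$\Ex(|X|^{2+\delta})<\infty$ for some $\delta>0$.
\\[4pt]
\emph{(d)} If $\Ex(|X|^2)<\infty$ and, for one of the two orderings of the
coordinates, $\Ex(X_1)=0<\Ex(X_2)$, the process is null recurrent.
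\end{thm}

This contains the theorem of \cite{PW}. There, (c) requires moments of order
$\max\{2+\delta,\pi/\arccos(-\rho)\}$, and (d) requires order $2+\delta$ for $X$
and order $3+\delta$ for $X_2^-$. As in that paper, the link with the random walk
is an exit time.

\begin{dfn}
For $x\in\OQ$, let $\tau_x=\inf\{n\ge1: x+S(n)\notin\OQ\}$.
\end{dfn}

\begin{lem}\label{lem:crit}
Let $x\in\OQ$ be arbitrary. The process is transient if $\Ex(\tau_x)<\infty$ and
recurrent if $\Ex(\tau_x)=\infty$. It is positive recurrent if and only if
$\Prob[\tau_x=\infty]>0$.
\end{lem}

In \cite{PW}, finiteness of $\Ex(\tau_x)$ is read off from the exact asymptotics
of $\Prob[\tau_x>n]$. In case (c) these come from the theory of random walks in
cones of {\sc Denisov and Wachtel}~\cite{DW}. In case (d) their derivation takes
up most of \cite{PW}. We decide finiteness directly. The key observation in case
(d) is that a walk started on the diagonal, at $x=(r,r)$, satisfies
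$$
r+S_1(\tau_x)\;\le\;\sup_{n\ge0}\bigl(S_1(n)-S_2(n)\bigr).
$$
The right side is integrable and does not depend on $r$. If $\Ex(\tau_x)$ were
finite, the left side would have mean $r$, which is impossible for large $r$. The
same inequality leads quickly to part (d) of the second theorem of \cite{PW},
which we state in full.

\begin{thm}\label{thm:tail}
Let $x\in\OQ$. In the four cases of Theorem \ref{thm:main}, respectively, the
following hold as $n\to\infty$.
\\[4pt]
\emph{(a)} If also $\Ex\bigl((X_i^+)^q\bigr)<\infty$ with $q\ge1$, then
$\Ex(\tau_x^q)<\infty$, and so $\Prob[\tau_x>n]=o(n^{-q})$.
\\[4pt]
\emph{(b)} $\Prob[\tau_x>n]\to\Prob[\tau_x=\infty]>0$.
\\[4pt]
\emph{(c)} If $|\rho|<1$, $\alpha=\arccos(-\rho)$, and $X$ has a finite moment of
order $\max\{2+\delta,\pi/\alpha\}$, then
$\Prob[\tau_x>n]\sim v(x)\,n^{-\pi/(2\alpha)}$.
\\[4pt]
\emph{(d)} $\Prob[\tau_x>n]\sim\kappa\,h(x)\,n^{-1/2}$, where
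$h(x)=-\Ex\bigl(S_1(\tau_x)\bigr)$ and
$\kappa=\bigl(\pi\,\Ex(X_1^2)/2\bigr)^{-1/2}$.
\\[4pt]
The functions $v$ and $h$ are strictly positive, and harmonic for the walk killed
outside $\OQ$.
\end{thm}

We prove (b) and (d). Parts (a) and (c) of Theorem \ref{thm:tail} are instances
of theorems in {\sc Gut}~\cite{Gu} and in \cite{DW}. We quote them, as \cite{PW}
does, and offer no new proof. They are not used anywhere else in this paper.

The closest work on case (d) is by {\sc Nguyen and Wachtel}~\cite{NW}, who were
the first to obtain the $n^{-1/2}$ asymptotics under second moments, along with
conditional limit theorems. They start from the one-dimensional asymptotics and
split the possible exit times into three ranges. To show that the harmonic
function is positive, they construct a supermartingale for a Doob transform of
the walk. The function $h$ above is the one of \cite{PW}, where it is modelled on
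{\sc Ignatiouk-Robert and Loree}~\cite{IL}. The idea of linking the tail of a
stopping time to the mean of a stopped martingale by a Tauberian theorem is taken
from {\sc Novikov}~\cite{No}.

In case (c), {\sc da Costa, Menshikov and Wade}~\cite{CMW} gave another proof for
$\rho\ne0$, for lattice processes whose jumps towards the axes are bounded. The
relation between $\Ex(\tau_x)$ and the sign of $\rho$ goes back to
{\sc Klein Haneveld and Pittenger}~\cite{KP} and {\sc Cohen}~\cite{Co}, for
lattice walks that cannot jump over the axes; see also \cite[Example 2.6.6]{MPW}.
We use the classical martingale for that problem, built from the product of the
coordinates, and add an estimate that absorbs the overshoot. For $\rho=0$ we use
a Lyapunov function of the kind employed by
{\sc Asymont, Fayolle and Menshikov}~\cite{AFM}.

In \S\ref{sec:dim1} we prove two statements about walks on the line, and in
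\S\ref{sec:dim2} we study $\tau_x$. Lemma \ref{lem:crit} and Theorem
\ref{thm:main} are proved in \S\ref{sec:Lindley}. A reader interested only in
Theorem \ref{thm:main} can skip Proposition \ref{pro:tauber} and the last part of
\S\ref{sec:dim2}.

\section{Dimension one: maxima and stopping times}\label{sec:dim1}

Let $Z(n)=\xi(1)+\dots+\xi(n)$ be a real random walk with steps distributed as
$\xi$. Stopping times refer to any filtration $(\mathcal F_n)$ to which $Z$ is
adapted and for which $\xi(n+1)$ is independent of $\mathcal F_n$. For a stopping
time $T$ with finite mean, \emph{Wald's identities} \cite[\S1.5]{Gu} say that
$\Ex(Z(T))=\Ex(\xi)\,\Ex(T)$ if $\xi$ is integrable, and that
$\Ex(Z(T)^2)=\Ex(\xi^2)\,\Ex(T)$ if $\xi$ is centered and square integrable.

The following bound and its proof are due to {\sc Kingman}~\cite{Ki}.

\begin{lem}\label{lem:max}
If $\Ex(\xi)=-m<0$ and $\Ex(\xi^2)<\infty$, then
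$\Ex\bigl(\sup_{n\ge0}Z(n)\bigr)\le\Ex(\xi^2)/(2m)$.
\end{lem}

\begin{proof}
Put $M_n=\max_{0\le k\le n}Z(k)$. Then $M_{n+1}$ has the law of $(M_n+\xi)^+$,
with $\xi$ independent of $M_n$. Hence
$$
\Ex(M_n^2)\le\Ex(M_{n+1}^2)\le\Ex(M_n^2)-2m\,\Ex(M_n)+\Ex(\xi^2).
$$
Cancel $\Ex(M_n^2)$ and let $n\to\infty$.
\end{proof}

For the tail asymptotics we need two textbook facts. First, let $\Ex(\xi)=0$ and
$0<\sigma^2=\Ex(\xi^2)<\infty$. Then the ladder heights of $Z$ are integrable
\cite[XVIII.5]{Fe}. For $t>0$, the time $\theta_t=\inf\{n:t+Z(n)\le0\}$ is almost
surely finite, and Wald's first identity for the ladder heights shows that
$Z(\theta_t)$ is integrable.

The second fact is Karamata's theorem \cite[XIII.5]{Fe}. For a monotone sequence
$a_n\ge0$, for $\beta>0$ and $C\ge0$,
\begin{equation}\label{eq:karamata}
\lim_{s\uparrow1}\,(1-s)^\beta\sum_{n\ge0}a_ns^n=C
\quad\iff\quad
\lim_{n\to\infty}\Gamma(\beta)\,n^{1-\beta}a_n=C .
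\end{equation}
(The case $C=0$ is elementary.)

\begin{pro}\label{pro:tauber}
Let $\Ex(\xi)=0$ and $0<\sigma^2<\infty$. If $\tau$ is a stopping time with
$\tau\le\theta_t$ for some $t>0$, then $Z(\tau)$ is integrable and
$$
\lim_{n\to\infty}\sqrt n\;\Prob[\tau>n]=-(\pi\sigma^2/2)^{-1/2}\,\Ex\bigl(Z(\tau)\bigr).
$$
\end{pro}

\begin{proof}
Put $U(n)=t+Z(n)$. The variable $U(\tau\wedge n)$ has mean $t$, and its negative
part is at most $|U(\theta_t)|$. By Fatou's lemma, $U(\tau)$ is integrable.

For $0<s<1$, let $N$ be independent of everything else, with
$\Prob[N\ge n]=s^n$ for $n\ge0$. Define $g_s(u)=\Ex\bigl((u+Z(N))^-\bigr)$ for
$u\in\R$. We have $U(N)^-=0$ when $N<\tau$. The strong Markov property and the
lack of memory of $N$ therefore give
$g_s(t)=\Ex\bigl(s^\tau g_s(U(\tau))\bigr)$. In terms of
$$
d_s(u)=g_s(0)-g_s(u)=\int_0^u\Prob[Z(N)<-w]\,dw\,,
$$
this identity reads
\begin{equation}\label{eq:identity}
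g_s(0)\,\bigl(1-\Ex(s^\tau)\bigr)=d_s(t)-\Ex\bigl(s^\tau d_s(U(\tau))\bigr).
\end{equation}
Let $s\uparrow1$. Then $d_s(u)\to u/2$ by the central limit theorem, and
$|d_s(u)|\le|u|$. By dominated convergence, the right side of
\eqref{eq:identity} tends to $-\Ex(Z(\tau))/2$.

Since $Z(n)/\sqrt n$ is bounded in $L^2$, the central limit theorem also shows
that the non-decreasing sequence $\Ex(Z(n)^-)$ is asymptotic to
$\sigma\sqrt{n/(2\pi)}$. So $g_s(0)\sim\sigma/\sqrt{8(1-s)}$, by
\eqref{eq:karamata} with $\beta=3/2$. Finally
$1-\Ex(s^\tau)=(1-s)\sum_n\Prob[\tau>n]\,s^n$, whence
$$
(1-s)^{1/2}\sum_{n\ge0}\Prob[\tau>n]\,s^n\;\longrightarrow\;
-\frac{\sqrt2}{\sigma}\,\Ex\bigl(Z(\tau)\bigr).
$$
Apply \eqref{eq:karamata} with $\beta=1/2$.
\end{proof}

\section{Dimension two: mean and tail of the exit time}\label{sec:dim2}

All starting points are comparable. Put
$u_n=\Prob[S(j)\ge0\text{ for all }j\le n]$. Let $x,y\in\OQ$, and choose an
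integer $k$ with $(kc,kc)\ge y$. Requiring the first $k$ steps to be at least
$(c,c)$, we get
\begin{equation}\label{eq:compare}
\Prob[\tau_x>n+k]\;\ge\;u_{n+k}\;\ge\;p^k\,\Prob[\tau_y>n]\qquad(n\ge0).
\end{equation}
Thus $\Ex(\tau_x)<\infty$ if and only if $\sum u_n<\infty$, and
$\Prob[\tau_x=\infty]>0$ if and only if $\lim u_n>0$. Neither property depends
on $x$.

When $x$ is fixed, we write $\tau=\tau_x$ and $Y(n)=x+S(n)$. If some coordinate
is centered, it oscillates, and so $\tau<\infty$ almost surely.

\case{Two positive drifts}

\begin{proof}[Proof of Theorem \ref{thm:tail}(b)]
By the law of large numbers, $\inf_nS_i(n)>-\infty$ almost surely for both $i$.
So $\Prob[\tau_x=\infty]>0$ for $x=(r,r)$ with $r$ large, and hence for all $x$.
\end{proof}

\case{No drift}

\begin{pro}\label{pro:centered}
Let $\Ex(|X|^2)<\infty$ and $\Ex(X)=0$. Then $\Ex(\tau_x)<\infty$ if $\rho<0$,
and $\Ex(\tau_x)=\infty$ if $\rho>0$.
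\end{pro}

\begin{proof}
Rescale the coordinates so that both have variance $1$. Let $T\le\tau$ be a
stopping time with finite mean. Wald's identities, applied to $X_1\pm X_2$, give
\begin{equation}\label{eq:wald}
\Ex\bigl(Y_1(T)Y_2(T)\bigr)=x_1x_2+\rho\,\Ex(T),\qquad
\Ex\bigl(|Y(T)|^2\bigr)=|x|^2+2\,\Ex(T).
\end{equation}
Put $\eta=|\rho|/4$, and choose $K>0$ with $\Ex(|X|^2\,;\,|X|^2>K)\le\eta^2$. At
time $\tau$ some coordinate of $Y$ has just become non-positive, so its modulus
is at most $|X(\tau)|$. On the event $[T=\tau]$, therefore,
$$
|Y_1(T)Y_2(T)|\le|Y(T)|\,|X(T)|
\le\eta\,|Y(T)|^2+\frac1\eta\Bigl(K+\sum_{k=1}^T|X(k)|^2\,\uno_{[\,|X(k)|^2>K]}\Bigr).
$$
By \eqref{eq:wald} and Wald's first identity,
\begin{equation}\label{eq:error}
\Ex\bigl(|Y_1(T)Y_2(T)|\,;\,T=\tau\bigr)\le\eta\,|x|^2+3\eta\,\Ex(T)+K/\eta\,.
\end{equation}

If $\rho=-4\eta<0$, take $T=\tau\wedge n$. Since $Y_1(T)Y_2(T)>0$ on $[T<\tau]$,
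\eqref{eq:wald} and \eqref{eq:error} yield
$\eta\,\Ex(\tau\wedge n)\le x_1x_2+\eta|x|^2+K/\eta$. Hence $\Ex(\tau)<\infty$.

If $\rho=4\eta>0$, suppose that $\Ex(\tau)<\infty$ for $x=(r,r)$, and take
$T=\tau$. Then \eqref{eq:wald} and \eqref{eq:error} yield
$r^2\le2\eta r^2+K/\eta$. As $2\eta\le1/2$, this fails for large $r$. So
$\Ex(\tau_x)=\infty$ for some $x$, and hence for all $x$.
\end{proof}

\case{One centered coordinate and one positive drift}

\begin{pro}\label{pro:mixed}
Let $\Ex(|X|^2)<\infty$ and $\Ex(X_1)=0<\Ex(X_2)$. Then
$\Ex\bigl(S_1(\tau_x)\bigr)<0$ for $x=(r,r)$ with $r$ large, and
$\Ex(\tau_x)=\infty$ for all $x$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:max}, $M=\sup_{n\ge0}\bigl(S_1(n)-S_2(n)\bigr)\ge0$ is
integrable. Let $x=(r,r)$. Either $Y_1(\tau)\le0$, or else $Y_2(\tau)\le0$, in
which case $Y_1(\tau)\le Y_1(\tau)-Y_2(\tau)\le M$. So in both cases
\begin{equation}\label{eq:key}
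r+S_1(\tau)\le M .
\end{equation}
For $r>\Ex(M)$ this gives $\Ex(S_1(\tau))<0$, and Wald's first identity rules out
$\Ex(\tau)<\infty$. By \eqref{eq:compare}, $\Ex(\tau_x)=\infty$ for all $x$.
\end{proof}

\case{Tail asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:tail}(d)]
Proposition \ref{pro:tauber} applies with $Z=S_1$, $t=x_1$ and the filtration
generated by the $X(n)$. It shows that $h(x)=-\Ex(S_1(\tau_x))$ is finite and
that $\sqrt n\,\Prob[\tau_x>n]\to\kappa\,h(x)$. By Proposition \ref{pro:mixed},
$h(y)>0$ for some $y$. Then \eqref{eq:compare} gives $h(x)\ge p^kh(y)>0$ for
every $x$. Lastly, by the Markov property,
$$
\Ex\bigl(S_1(\tau)\mid X(1)\bigr)=X_1(1)-h\bigl(Y(1)\bigr)\,\uno_{[\tau>1]}\,.
$$
Taking expectations, $h(x)=\Ex\bigl(h(Y(1))\,;\,\tau>1\bigr)$, so $h$ is
harmonic.
\end{proof}

Here are the published results that give the other two parts of Theorem
\ref{thm:tail}.

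For (a): if a real walk has integrable steps $\xi$ with $\Ex(\xi)<0$ and
$\Ex((\xi^+)^q)<\infty$, $q\ge1$, then $\Ex(\theta_t^q)<\infty$ for all $t>0$
\cite[Ch.~3, Thm.~3.1]{Gu}. Take $\xi=\max\{X_i,-b\}$ with $b$ large, and note
that $\tau_x\le\theta_{x_i}$.

For (c): take a centered walk with identity covariance and a finite moment of
order $\max\{2+\delta,\pi/\alpha\}$, in a planar cone of opening
$\alpha\in(0,\pi)$. By \cite[Thm.~1]{DW}, its probability of staying in the cone
for $n$ steps, multiplied by $n^{\pi/(2\alpha)}$, converges to a function of the
starting point that is harmonic for the killed walk and not identically zero. If
$\Sigma$ is the covariance matrix of $X$, then $\Sigma^{-1/2}$ transforms our
problem into this one, with $\alpha=\arccos(-\rho)$. Strict positivity of $v$
follows from \eqref{eq:compare}.

\section{The queueing process}\label{sec:Lindley}

The time reversal in the next proof is classical \cite[VI.9]{Fe}. Its use here,
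and the reduction to the single state $0$, follow \cite{PW}.

\begin{proof}[Proof of Lemma \ref{lem:crit}]
By induction on $n$, for all $y\in\R_+^2$,
\begin{equation}\label{eq:W}
W^0(n)=\max_{0\le k\le n}\bigl(S(k)-S(n)\bigr),\qquad
W^y(n)=\max\{W^0(n),\,y-S(n)\}.
\end{equation}
Reversing the order of the first $n$ steps, we see that $W^0(n)$ has the law of
$\max_{k\le n}(-S(k))$. Thus, for all $x\in\OQ$,
$$
\Prob\bigl[W^0(n)\in[0,x_1)\times[0,x_2)\bigr]=\Prob[\tau_x>n],\qquad
\Prob[W^0(n)=0]=u_n\,.
$$
If $\Ex(\tau_x)$ is finite for one $x$, it is finite for all. By the
Borel--Cantelli lemma, $|W^y(n)|\ge|W^0(n)|\to\infty$ almost surely.

Otherwise $\sum u_n=\infty$, so the successive return times $R_1<R_2<\dots$ of
$W^0$ to $0$ are almost surely all finite. The sequence $S(R_j)$ is a random
walk. Its steps are $\ge0$ by \eqref{eq:W}, and they are $\ge(c,c)$ with
probability at least $p$. So for large $j$ we have $S(R_j)\ge y$, and then
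$W^y(R_j)=0$. The process therefore visits $0$ infinitely often from every
starting point.

For a Markov chain with such a state, the $\sigma$-finite invariant measure is
unique up to a factor \cite[VII.3]{As}, and is given by
$$
\nu(A)=\Ex\Bigl(\,\sum_{0\le n<R_1}\uno_A\bigl(W^0(n)\bigr)\Bigr).
$$
An open set meeting $\mathsf L=\operatorname{supp}\nu$ is visited with positive
probability by each of the i.i.d.\ excursions from $0$, and hence infinitely
often. This is recurrence. By the renewal theorem, the total mass $\Ex(R_1)$ of
$\nu$ is finite exactly when $\lim u_n>0$, that is, when
$\Prob[\tau_x=\infty]>0$.
\end{proof}

\case{The cases other than $\rho=0$}

\begin{proof}[Proof of Theorem \ref{thm:main}, first part]
In case (a), $W_i^y(n)\ge-S_i(n)\to\infty$ by \eqref{eq:W} and the law of large
numbers. Case (b) follows from Theorem \ref{thm:tail}(b) and Lemma
\ref{lem:crit}. In cases (c) and (d), $\tau_x$ is almost surely finite, so Lemma
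\ref{lem:crit} leaves only transience or null recurrence. Proposition
\ref{pro:centered} settles (c) for $\rho\ne0$, and Proposition \ref{pro:mixed}
settles (d).
\end{proof}

\case{No drift and no correlation}

Setting negative coordinates to zero never increases the Euclidean norm. So a
radial Lyapunov function for the free walk also serves for the queueing process.

\begin{proof}[Proof of Theorem \ref{thm:main}, conclusion]
Let $\rho=0$. We only have to exclude transience. We may assume that
$\delta\le1$ and, after rescaling the coordinates, that $X$ has identity
covariance. Put $f(y)=\log\log|y|$ for $|y|\ge e$, and $f(y)=0$ otherwise. For
$|y|>e$, the partial derivatives of $f$ of order $k\le3$, $k\ge1$, are
$O(|y|^{-k})$, and $\Delta f(y)=-(|y|\log|y|)^{-2}$.

There is a constant $C$ such that for $|y|\ge6$ and all $z\in\R^2$,
$$
f(y-z)-f(y)\le-\langle\nabla f(y),z\rangle
+\tfrac12\langle z,\nabla^2f(y)\,z\rangle+C\,\bigl(|z|/|y|\bigr)^{2+\delta}.
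$$
For $|z|\le|y|/2$ this is Taylor's formula. For $|z|>|y|/2$, the left side is at
most $|z|/|y|$ and the first two terms on the right are $O(|z|^2/|y|^2)$, so the
last term dominates them all when $C$ is large.

Now $f$ is a non-decreasing function of $|y|$. Substituting $z=X$ and taking
expectations, we obtain
$$
\Ex\bigl(f(W^y(1))\bigr)\le\Ex\bigl(f(y-X)\bigr)
\le f(y)-\frac{1}{2(|y|\log|y|)^{2}}+\frac{C\,\Ex(|X|^{2+\delta})}{|y|^{2+\delta}}
\le f(y)
$$
for all $y\in\R_+^2$ outside some ball $B$. Thus $f(W^y(n))$, stopped when $W^y$
enters $B$, is a non-negative supermartingale, and it has a finite limit almost
surely. If the process were transient, then $f(W^y(n))\to\infty$, so $W^y$ would
have to enter $B$ almost surely, for every $y$. By the Markov property it would
then visit $B$ infinitely often, contradicting transience.
\end{proof}

\case{Discussion}

\emph{Moments.} In Theorem \ref{thm:main}, more than two moments were used only
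in the last display. We do not decide whether second moments suffice when
$\rho=0$.

\medskip

\emph{Higher dimensions.} Let $X$ be square integrable in $\R^d$, with $X_1$
centered, all other means positive, and $\Prob[X\in(0,\infty)^d]>0$. Then
\eqref{eq:key} holds with $M=\max_{j\ge2}\sup_n(S_1(n)-S_j(n))$, which is again
integrable. Part (d) of both theorems follows by the same proofs.

\end{document}
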